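\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}

\newcommand{\K}{\ensuremath{\Bbbk}}
\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\del}{\ensuremath{\partial}}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum differential operators and exponential polynomials]
{Quantum differential operators, exponential polynomials and the Noetherian property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the two main results of Iyer and Jordan on quantum differential operators in the sense of Lunts and Rosenberg. The first says that the algebra of these operators on a polynomial algebra in one variable is left and right Noetherian. The second says that, on generic quantum $n$-space with $n\geq 3$, they form a skew group algebra of $\Z^n$ over a quantized Weyl algebra, and that this is a simple Noetherian domain. Both proofs start from the definition and rest on the fact that a homogeneous operator acts on monomials through an exponential polynomial in the exponents.
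\end{abstract}

\maketitle

\section{Introduction}

There are two ways to handle a quantum differential operator on a graded algebra $R$. One is to follow the inductive definition of Lunts and Rosenberg \cite{LR} and to calculate with generators and twisted commutators. The algebras $D_q(R)$ were studied in this way by Iyer and McCune \cite{IM} and by Iyer and Jordan \cite{IJ}. The other, available when $R$ has a basis of monomials, is to record a homogeneous operator by the scalars it attaches to the monomials, viewed as a function of the exponent. This is customary for ordinary differential operators on semigroup algebras; see Musson \cite{Mu}. Twisted commutators then become difference operators with constant coefficients, so the functions that occur are exponential polynomials. We use this observation to reprove both main results of \cite{IJ}.

The first result, \cite[Corollary 3.25]{IJ}, is that $D=D_q(\K[x])$ is left and right Noetherian when $q$ is transcendental over $\Q$. It is Theorem~\ref{noeth} below. The original proof starts from the generators found in \cite{IM} and descends from a localization of $D$, by a criterion built on lemmas of Rogalski \cite{R}. A second deduction, in \cite[Remark 3.26]{IJ}, quotes Rogalski's theorem that a certain subalgebra of $D$ is Noetherian. The earlier work closest to ours is that of Bell and Rogalski. Proposition~\ref{descr} shows that $D$ has the form of their $\Z$-graded rings. Over an algebraically closed field, they prove that such a ring is Noetherian when an associated orbit is critically dense \cite[Proposition 2.18]{BR}, adapting an argument of Keeler, Rogalski and Stafford \cite[Proposition 3.10]{KRS}. From these papers and \cite{R} we take the idea of exploiting a function that vanishes at only finitely many points of the orbit. Here its use is reduced to one identity, \eqref{key}, which applies to any element of any left ideal. We need no generators for $D$, no descent from a localization, no reduction to graded ideals and no separate treatment of the positive and negative halves of $D$.

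The second result, \cite[Theorem 4.17 and Corollary 4.18]{IJ}, concerns generic quantum $n$-space for $n\geq3$. It identifies $D_q(R)$, as a filtered algebra, with a skew group algebra of $\Z^n$ over a quantized Weyl algebra, and concludes that $D_q(R)$ is a simple Noetherian domain of GK-dimension $3n$. These statements are Theorem~\ref{iso} and Corollary~\ref{simple} below. The proof in \cite{IJ} is a long case analysis of commutators. We replace it by the remark that, for $n\geq3$, the characters occurring in the exponential polynomials remain distinct on each coordinate hyperplane.

Section~\ref{prelim} gives the definitions and the passage to exponential polynomials. Sections~\ref{poly} and~\ref{qspace}, which are independent of each other, treat the polynomial algebra and quantum $n$-space. No result of \cite{BR,IJ,IM,KRS,R} is used. From noncommutative ring theory we quote only the following standard fact \cite[Theorems 1.2.9 and 1.4.5]{McCR}: a skew polynomial ring or skew Laurent polynomial ring over a left and right Noetherian domain, formed using an automorphism, is again a left and right Noetherian domain.

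\section{Preliminaries on quantum differential operators}\label{prelim}

We work over a field $\K$ of characteristic $0$, and $0\in\N$. The standard basis of $\Z^n$ is $e_1,\dots,e_n$, and $|m|=\sum_i|m_i|$ for $m\in\Z^n$.

\subsection{The definition (\cite{LR})}
Let $R$ be a $\Z^n$-graded $\K$-algebra and let $\beta:\Z^n\times\Z^n\to\K^*$ be a bicharacter. For $a\in\Z^n$, let $\sigma_a$ be the automorphism of $R$ that multiplies elements of degree $m$ by $\beta(a,m)$. We identify $r\in R$ with left multiplication by $r$ and write
\[
[\varphi,r]_a=\varphi r-\sigma_a(r)\varphi\qquad(\varphi\in\End_\K(R)).
\]
Put $D_q^{-1}(R)=0$. For $k\geq0$, let $D_q^k(R)$ be the $R$-bimodule generated by the homogeneous $\varphi$ for which there is an $a$ with $[\varphi,r]_a\in D_q^{k-1}(R)$ for all $r\in R$. Then $D_q(R)=\bigcup_kD_q^k(R)$. Each $D_q^k(R)$ is spanned by homogeneous operators. Since
\[
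[\varphi,rs]_a=[\varphi,r]_a\,s+\sigma_a(r)[\varphi,s]_a,
\]
the condition on $\varphi$ need only be tested on algebra generators of $R$.

\begin{notation}\label{cases}
From now on $R$ has generators $x_1,\dots,x_n$ with $\deg x_i=e_i$, and we are in one of two cases.

\textbf{Case 1.} Here $n=1$, $R=\K[x]$ and $\beta(a,m)=q^{am}$, where $q\in\K$ is transcendental over $\Q$.

\textbf{Case 2.} Here $n\geq3$, the defining relations of $R$ are $x_ix_j=q_{ij}x_jx_i$, and $\beta(e_i,e_j)=q_{ij}$. We have $q_{ii}=1$ and $q_{ji}=q_{ij}^{-1}$, and the $q_{ij}$ with $i<j$ are algebraically independent over $\Q$.

For $m\in\Z^n$, put $x^m=x_1^{m_1}\cdots x_n^{m_n}$, in the algebra obtained from $R$ by inverting the $x_i$. A $\K$-valued function $f$ on $\N^n$ or $\Z^n$ is identified with the operator $x^m\mapsto f(m)x^m$. Thus $\sigma_a$ is the character $m\mapsto\beta(a,m)$. We write $\tau_i$ for the function $m\mapsto m_i$. Note that $x_ix^m=\epsilon_i(m)x^mx_i$, where $\epsilon_1=\sigma_0=1$ in Case~1 and $\epsilon_i=\sigma_{e_i}$ in Case~2.
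\end{notation}

In Case 2, the equation $\beta(a,e_j)=\prod_sq_{sj}^{a_s}=1$ forces $a_s=0$ for all $s\neq j$. Hence
\begin{equation}\label{two}
\beta(a,e_j)=1\text{ for two values of }j\quad\Longrightarrow\quad a=0.
\end{equation}
In particular, the characters $\sigma_a$ are distinct, as they clearly are in Case~1.

\subsection{Exponential polynomials}
The polynomial ring $\K[S_1,\dots,S_n]$ acts on functions $\N^n\to\K$ by the shifts $(S_if)(m)=f(m+e_i)$. Expanding $S^m=\prod_i(1+(S_i-1))^{m_i}$ gives Newton's formula
\begin{equation}\label{newton}
f(m)=\sum_{J\in\N^n}\binom mJ\bigl((S-1)^Jf\bigr)(0),
\end{equation}
where $\binom mJ=\prod_i\binom{m_i}{J_i}$ and $(S-1)^J=\prod_i(S_i-1)^{J_i}$. For a character $\chi:\Z^n\to\K^*$, let $M_\chi$ be the maximal ideal generated by the elements $S_i-\chi(e_i)$. The following lemma is classical and holds for every $n\geq1$.

\begin{lemma}\label{exp}
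Let $\chi_1,\dots,\chi_r$ be distinct characters and let $k\geq0$. The functions killed by $\prod_jM_{\chi_j}^k$ are exactly the sums $\sum_jp_j\chi_j$ in which the $p_j$ are polynomials of total degree less than $k$. Such a sum vanishes on $\N^n$ only if every $p_j$ is zero.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, the space killed by the product is the direct sum of the spaces killed by the $M_{\chi_j}^k$. So we may take $r=1$. Since
\[
(S_i-\chi(e_i))(p\chi)=\chi(e_i)\bigl((S_i-1)p\bigr)\chi
\]
for any function $p$, we may also take $\chi_1=1$. Each $S_i-1$ lowers the degree of a polynomial. Conversely, by \eqref{newton}, a function killed by all $(S-1)^J$ with $|J|\geq k$ is a polynomial of degree less than $k$. Finally, a polynomial vanishing on $\N^n$ is zero.
\end{proof}

Write $M_a$ for $M_{\sigma_a}$. Let $T_k$ be the span of the functions $p\sigma_a$, where $a\in\Z^n$ and $p$ is a polynomial of degree at most $k$. Thus $T_{-1}=0$. Put $T=\bigcup_kT_k$.

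\subsection{Symbols}
For $d\in\Z^n$, let $\rho^d$ be right multiplication by $x^d$, so that $\rho^d\rho^{d'}\in\K^*\rho^{d+d'}$. A homogeneous operator $\varphi$ of degree $d$ on $R$ has the form
\[
\varphi=\rho^df:\ x^m\longmapsto f(m)x^mx^d
\]
for a unique function $f:\N^n\to\K$, which we call its \emph{symbol}. Conversely, $\rho^df$ maps $R$ into $R$ if and only if
\begin{equation}\label{boundary}
f(m)=0\quad\text{whenever }m\in\N^n\text{ and }m+d\notin\N^n.
\end{equation}
Define $c\in\K^*$ by $x_ix^d=cx^{d+e_i}$. Then $x_ix^mx^d=c\,\epsilon_i(m)x^mx^{d+e_i}$, so $\varphi x_i$ and $x_i\varphi$ have symbols $c\,\epsilon_i\cdot S_if$ and $c\,\epsilon_i\cdot f$. Therefore
\begin{equation}\label{comm}
[\varphi,x_i]_a\quad\text{has symbol}\quad c\,\epsilon_i\cdot\bigl(S_i-\beta(a,e_i)\bigr)f.
\end{equation}

\begin{proposition}\label{symbol}
Every homogeneous element of $D_q^k(R)$ has its symbol in $T_k$.
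\end{proposition}

\begin{proof}
The space $T_k$ is stable under $S_i$ and under multiplication by $\epsilon_i^{\pm1}$. Hence the homogeneous operators with symbol in $T_k$ span an $R$-bimodule, and it suffices to consider $\varphi=\rho^df$ such that, for some $a$, all $[\varphi,x_i]_a$ lie in $D_q^{k-1}(R)$. By \eqref{comm} and induction on $k$, starting at $k=-1$, the functions $(S_i-\beta(a,e_i))f$ lie in $T_{k-1}$. By Lemma~\ref{exp}, they are all killed by $\prod_{b\in X}M_b^k$ for some finite set $X$ containing $a$. So $f$ is killed by $M_a\prod_{b\in X}M_b^k$, which contains $\prod_{b\in X}M_b^{k+1}$. By Lemma~\ref{exp} again, $f\in T_k$.
\end{proof}

\section{Quantum differential operators on the polynomial algebra}\label{poly}

In this section we are in Case 1, so $\rho^d=x^d$. We write $D=D_q(\K[x])$, $S=S_1$, $\tau=\tau_1$ and $\sigma=\sigma_1$.

\subsection{The algebra $D_q(\K[x])$}
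By Lemma~\ref{exp}, $T$ is the commutative Noetherian domain $\K[\tau,\sigma^{\pm1}]$, with $\tau$ and $\sigma$ algebraically independent. We regard its elements as functions on $\Z$, determined by their values on $\N$. The shift $S$ is an automorphism of $T$, and $fx=x(Sf)$ for $f\in T$. Hence
\[
B=\bigoplus_{d\in\Z}x^dT
\]
is a skew Laurent polynomial ring over $T$. It acts on $\K[x^{\pm1}]$, and its elements are determined by their action on $\K[x]$.

\begin{proposition}\label{descr}
$D$ is the subalgebra of $B$ consisting of the operators that map $\K[x]$ into itself. That is,
\[
D=\bigoplus_{d\in\Z}\{x^df : f\in T,\ f(m)=0\text{ for }0\leq m<-d\}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{symbol} and \eqref{boundary}, $D$ is contained in the right-hand side. Conversely, suppose that $f\in T$ and that $x^df$ preserves $\K[x]$. By Lemma~\ref{exp}, $f$ is killed by a product of, say, $r$ factors of the form $S-q^a$. We use induction on $r$. If $r=0$ then $f=0$. Otherwise let $S-q^a$ be one of the factors. The operator $[x^df,x]_a$ preserves $\K[x]$, and its symbol $(S-q^a)f$ is killed by the other $r-1$ factors. So $[x^df,x]_a\in D$, and hence $x^df\in D$.
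\end{proof}

In particular, $D$ contains the skew polynomial ring $C=\bigoplus_{d\geq0}x^dT$. It also contains $x^{-1}f$ for every $f\in T$ with $f(0)=0$, for example the derivative $\del=x^{-1}\tau$.

The next lemma is an observation of S.~Datt, recorded in \cite[Corollary 3.15]{IJ}. In terms of symbols it is a reflection.

\begin{lemma}\label{anti}
$D$ is isomorphic to its opposite algebra.
\end{lemma}

\begin{proof}
The formula $f^*(m)=f(-1-m)$ defines an involutive automorphism of $T$ with $S((Sf)^*)=f^*$. Setting $x^*=x$ therefore extends it to an involutive anti-automorphism of $B$. The symbol of $(x^df)^*=f^*x^d$ is $m\mapsto f(-1-d-m)$. As $m\mapsto-1-d-m$ permutes the integers $m$ with $0\leq m<-d$, Proposition~\ref{descr} gives $D^*=D$.
\end{proof}

\subsection{The Noetherian property}
We need one fact about zeros. It is the critical density of the points $(m,q^m)$; compare \cite[Section 12]{R}.

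\begin{lemma}\label{zeros}
A non-zero $f\in T$ has only finitely many zeros in $\N$.
\end{lemma}

\begin{proof}
Write $f=\sum_ap_a\sigma^a$ with $p_a\in\K[\tau]$. Apply to the coefficients of the $p_a$ a $\Q(q)$-linear map $\K\to\Q(q)$ that does not kill them all. No zero of $f$ is lost in doing so. After clearing denominators, we may thus assume that every $p_a$ lies in $\Q[q][\tau]$ and has degree at most $e$ in $q$. Let $b$ be greatest with $p_b\neq0$. For all large $m$ we have $m>e$ and $p_b(m)\neq0$. Then $p_b(m)q^{bm}$ is a non-zero Laurent polynomial in $q$ with all exponents at least $bm$. The other terms of $f(m)$ have exponents at most $(b-1)m+e<bm$. Hence $f(m)\neq0$.
\end{proof}

\begin{theorem}\label{noeth}
If $q$ is transcendental over $\Q$ then $D_q(\K[x])$ is left and right Noetherian.
\end{theorem}

\begin{proof}
By Lemma~\ref{anti}, it suffices to treat left ideals. For $k\in\Z$, put
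\[
F_k=Cx^{-k}=\bigoplus_{d\geq-k}x^dT.
\]
This is a cyclic left module over the Noetherian ring $C$, so it is a Noetherian module. Each $v\in F_k$ is congruent modulo $F_{k-1}$ to $gx^{-k}$ for a unique $g\in T$, and $g(0)$ is the constant term of $v(x^k)$.

Let $L$ be a non-zero left ideal of $D$ and put $L_k=L\cap F_k$. Choose $0\neq w\in L$, and let $x^df$ be its non-zero component of lowest degree. By Lemma~\ref{zeros}, there is $N\geq|d|$ such that $f(k)\neq0$ for all $k\geq N$. Now $L_N$ is finitely generated over $C$, and $L=\bigcup_kL_k$. So $L$ is finitely generated provided that
\[
L_{k+1}\subseteq DL_k\qquad\text{for all }k\geq N.
\]

Let $k\geq N$ and $u\in L_{k+1}$, and put
\[
v=\frac{1}{(k+d)!\,f(k)}\,\del^{k+d}w.
\]
Both $xu$ and $v$ lie in $L_k$. Write $xu\equiv hx^{-k}$ and $v\equiv gx^{-k}$ modulo $F_{k-1}$, with $g,h\in T$. As $u(x^k)\in\K[x]$, the constant term of $xu(x^k)$ is $0$. As $w(x^k)$ has lowest term $f(k)x^{k+d}$, the constant term of $v(x^k)$ is $1$. Thus $h(0)=0$ and $g(0)=1$, so $x^{-1}h$ and $x^{-1}(1-g)$ belong to $D$. In $B$ we have the identity
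\begin{equation}\label{key}
u=\bigl(x^{-1}(1-g)\bigr)\,xu+\bigl(x^{-1}h\bigr)\,v+x^{-1}(g\,xu-hv).
\end{equation}
The first two terms on the right lie in $DL_k\subseteq L$, so the third lies in $L$. Since $gh=hg$, we have $g\,xu-hv\in F_{k-1}$, so the third term also lies in $F_k$. It therefore lies in $L_k$, and $u\in DL_k$.
\end{proof}

\begin{remark}
The theorem holds whenever $q\in\K^*$ is not a root of unity. Transcendence was needed only in Lemma~\ref{zeros}, where one may instead use the Skolem--Mahler--Lech theorem \cite{Le}: in characteristic $0$, a linear recurrence sequence with infinitely many zeros vanishes on an infinite arithmetic progression. The characters $\sigma^a$ remain distinct on every non-zero subgroup of $\Z$, so by Lemma~\ref{exp} no non-zero $f\in T$ vanishes on such a progression.
\end{remark}

\section{Quantum coordinate algebras}\label{qspace}

In this section we are in Case 2. Put $\rho_i=\rho^{e_i}$ and $\delta_i=\rho_i^{-1}\tau_i$. Explicitly,
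\[
\delta_i(x^m)=m_i\,x^mx_i^{-1}=m_i\Bigl(\prod_{j>i}q_{ij}^{m_j}\Bigr)x^{m-e_i},
\]
so $\delta_i$ preserves $R$ and is the skew derivation with the same name in \cite{IJ}.

\begin{notation}
Let $\Delta$ be the quantized Weyl algebra with generators $u_i,v_i$, for $1\leq i\leq n$, and relations
\begin{align*}
v_iv_j&=q_{ji}v_jv_i, & u_iu_j&=q_{ji}u_ju_i,\\
u_iv_j&=q_{ij}v_ju_i\quad(i\neq j), & u_iv_i-v_iu_i&=1.
\end{align*}
It is the iterated skew polynomial ring obtained from $\K$ by adjoining $v_1,u_1,\dots,v_n,u_n$ in turn (see \cite{J}), and has a basis of ordered monomials $v^Iu^J$ with $I,J\in\N^n$. Let $\Delta_k$ be the span of those with $|J|\leq k$. An element $a\in\Z^n$ acts on $\Delta$ by multiplying $v_i$ by $\beta(a,e_i)$ and $u_i$ by $\beta(a,e_i)^{-1}$. The skew group algebra $\Delta\#\Z^n$ has basis $v^Iu^J\#a$ and is filtered by the subspaces $\Delta_k\#\Z^n$.
\end{notation}

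We have $\rho_i\rho_j=q_{ji}\rho_j\rho_i$, $\tau_i\rho^d=\rho^d(\tau_i+d_i)$ and $\sigma_a\rho^d=\beta(a,d)\rho^d\sigma_a$. It follows that there is an algebra homomorphism
\[
\theta:\Delta\#\Z^n\to\End_\K(R),\qquad v_i\mapsto\rho_i,\quad u_i\mapsto\delta_i,\quad a\mapsto\sigma_a.
\]
Since $\delta_1^{J_1}\cdots\delta_n^{J_n}$ sends $x^m$ to $J_1!\cdots J_n!\binom mJx^m(x^J)^{-1}$, we have
\begin{equation}\label{monomial}
\theta(v^Iu^J\#a)\in\K^*\rho^{I-J}\binom\tau J\sigma_a,
\end{equation}
where $\binom\tau J$ is the polynomial function $m\mapsto\binom mJ$.

\begin{theorem}\label{iso}
The map $\theta$ is an isomorphism of filtered algebras from $\Delta\#\Z^n$ to $D_q(R)$. That is, it is injective and maps $\Delta_k\#\Z^n$ onto $D_q^k(R)$ for every $k\geq0$.
\end{theorem}

\begin{proof}
The polynomials $\binom\tau J$ are linearly independent. So, by Lemma~\ref{exp}, the operators \eqref{monomial} are linearly independent and $\theta$ is injective.

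A homogeneous operator $\varphi$ on $R$ with symbol $p\sigma_a$, where $\deg p\leq k$, belongs to $D_q^k(R)$. This follows by induction on $k$, because, by \eqref{comm}, the symbol of $[\varphi,x_i]_a$ is a scalar multiple of $((S_i-1)p)\sigma_{a+e_i}$. Hence $\theta(\Delta_k\#\Z^n)\subseteq D_q^k(R)$.

Conversely, let $\rho^df\in D_q^k(R)$. By Proposition~\ref{symbol}, $f=\sum_ap_a\sigma_a$ with $\deg p_a\leq k$. We claim that each $p_a$ satisfies \eqref{boundary}. Fix $i$ and an integer $t$ with $0\leq t<-d_i$. By \eqref{boundary}, $f$ vanishes on the slice $\{m\in\N^n:m_i=t\}$. Since $n\geq3$, \eqref{two} shows that the $\sigma_a$ remain distinct on the subgroup generated by the $e_j$ with $j\neq i$. Lemma~\ref{exp}, applied in the $n-1$ variables $m_j$, now shows that each $p_a$ vanishes on the slice. This proves the claim.

Expand $p_a$ by \eqref{newton}. The coefficient of $\binom\tau J$ is zero if $|J|>k$. In general it is a linear combination of the values $p_a(m)$ with $0\leq m_i\leq J_i$ for all $i$. If $J+d\notin\N^n$ then these values all vanish, by the claim. Thus $\rho^df$ is a linear combination of operators $\rho^d\binom\tau J\sigma_a$ with $|J|\leq k$ and $I:=J+d\in\N^n$. By \eqref{monomial}, it lies in $\theta(\Delta_k\#\Z^n)$.
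\end{proof}

\begin{corollary}\label{simple}
$D_q(R)$ is a simple, left and right Noetherian domain of GK-dimension $3n$.
\end{corollary}

\begin{proof}
The algebra $\Delta\#\Z^n$ is built from $\K$ by skew polynomial and skew Laurent polynomial extensions, so it is a left and right Noetherian domain. Its relations never increase the length of a word in the $u_i$, $v_i$ and $\pm e_i$. So the words of length at most $N$ span the same space as the basis elements with $|I|+|J|+|a|\leq N$. The number of these has order $N^{3n}$, which gives the GK-dimension.

Let $H$ be a non-zero ideal of $D_q(R)$. We have $\tau_i=\rho_i\delta_i\in D_q(R)$, and $\tau_i\varphi-\varphi\tau_i=d_i\varphi$ for $\varphi$ of degree $d$. Hence $H$ is graded and contains some $\varphi=\rho^df\neq0$. By \eqref{comm}, it also contains $c^{-1}[\varphi,x_i]_a\sigma_{-e_i}$, whose symbol is $(S_i-\beta(a,e_i))f$. Since $f$ is killed by a product of ideals $M_a$, repeating this step produces a non-zero symbol killed by a single $M_a$. By Lemma~\ref{exp}, this symbol is a scalar multiple of $\sigma_a$, which is a unit. So $\rho^d\in H$ for some $d$, and $d\in\N^n$ by \eqref{boundary}. Take such a $d$ with $|d|$ least. The elements $\delta_i\rho^d$ and $\rho^d\delta_i$ of $H$ are non-zero scalar multiples of $\rho^{d-e_i}(\tau_i+d_i)$ and $\rho^{d-e_i}\tau_i$. Hence $d_i\rho^{d-e_i}\in H$ for every $i$. By minimality $d=0$, so $1\in H$.
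\end{proof}

\end{document}
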